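\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathfrak L}
\newcommand{\tor}{\mathfrak t}
\newcommand{\Bt}{\widetilde B}
\newcommand{\yh}{\hat y}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\flux}{\operatorname{flux}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[The volume density property for cluster varieties]
{Anders\'en--Lempert theory and the volume density property for cluster varieties}
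\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a smooth cluster variety $X$ of full rank and dimension at least three, with its logarithmic volume form. First, we show that every exact divergence-free algebraic vector field on $X$ is a Lie combination of complete divergence-free ones. It follows that the volume-preserving Anders\'en--Lempert theorem holds on $X$, and that holomorphic automorphisms act infinitely transitively, although $X$ has no nontrivial algebraic action of the additive group. Secondly, we prove the algebraic volume density property, again in dimension at least three, for all acyclic cluster varieties of really full rank, all open positroid varieties, and the complement of the standard anticanonical divisor in every $G/P$. The proofs rest on a new criterion which does not involve semi-compatible pairs of vector fields.
\end{abstract}

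\maketitle

\section{Introduction}

Anders\'en and Lempert \cite{And,AL} discovered that $\C^n$, for $n\ge2$, has so many complete vector fields that local holomorphic motions can be approximated by global automorphisms. Varolin \cite{Var} isolated the responsible feature, which in the presence of a volume form is called the volume density property. It asks that the complete divergence-free vector fields generate a dense subalgebra of the Lie algebra of all divergence-free fields. A basic problem of the subject is to decide which affine varieties have this property; see the surveys \cite{KKsurvey,FK}. It is known for linear algebraic groups, for their quotients by reductive subgroups when these carry an invariant volume form, and for several families of hypersurfaces \cite{KK10,KK16,Leu,RP}.

Nearly all of these examples are built on algebraic actions of the additive group. A log Calabi--Yau variety has no such action, and there the problem is much less understood. The known cases are tori \cite{Var}, a class of surfaces treated by Kaliman and Kutzschebauch \cite{KK16}, and the cubic surfaces of Markov type treated by Andrist \cite{Andrist}. As far as we know, in dimension at least three the question was open for every log Calabi--Yau variety other than products of these. In this paper we answer it for large classes of cluster varieties, and we prove the Anders\'en--Lempert theorem for all smooth cluster varieties of full rank in these dimensions.

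As an illustration, let $X\subset\C^6\times\C^*$ be the fourfold
\begin{equation}\label{e:example}
x_1x_1'=x_2x_3+x_4,\qquad x_2x_2'=x_1+x_3,\qquad x_3x_3'=1+x_1x_2,\qquad x_4\ne0 .
\end{equation}
The formulas
\begin{equation}\label{e:exampleflow}
x_4\mapsto e^{tx_1x_2}x_4,\qquad x_1'\mapsto x_1'+x_4\,\frac{e^{tx_1x_2}-1}{x_1},
\end{equation}
with the other coordinates fixed, define a volume-preserving flow on $X$. The flow is transcendental, but its generator is algebraic. By Theorem~\ref{t:main2}, the complete divergence-free algebraic fields on $X$ generate all divergence-free algebraic fields. The same theorem applies to the open subset of a Grassmannian where the cyclically consecutive Pl\"ucker coordinates are nonzero.

The closest earlier work on the method is \cite{KK16}. From it we take the idea of looking for a module over $\C[X]$ among the \emph{primitives} of divergence-free fields, and the division of the problem into an exact part and a cohomological part. In \cite{KK16} the module comes from a semi-compatible pair, that is, from two complete fields such that the products of their first integrals span a space containing a nonzero ideal. We obtain it instead from an identity for iterated brackets (Lemma~\ref{l:key}), which multiplies together the first integrals of arbitrarily many fields. Alternating sums of a similar kind were used for another purpose by Billig and Futorny \cite{BF}. Our complete fields are multiples of the invariant fields on cluster tori. Fields of this shape were constructed for Grassmannians by Marsh and Rietsch \cite[Section~16]{MR}, and we check their regularity as they do.

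For an arbitrary smooth cluster variety of full rank we settle the exact part, which is all that the approximation and transitivity theorems require. We settle the cohomological part for the three classes in Theorem~\ref{t:main2}, and do not decide it in general.

Sections~\ref{s:AL} and~\ref{s:cluster} introduce the two subjects involved, and Section~\ref{s:main} states the results. The first main theorem is proved in Sections~\ref{s:fields} to~\ref{s:proof1}, and the second in Sections~\ref{s:sink} and~\ref{s:proof2}.

\section{The Anders\'en--Lempert introduction}\label{s:AL}

Let $X$ be a smooth irreducible complex affine variety of dimension $n$, with a nowhere vanishing algebraic $n$-form $\omega$. Put $A=\C[X]$, and let $\V$ be the $A$-module of vector fields on $X$. Fields and forms are algebraic unless we say otherwise. A field $\xi$ is \emph{divergence-free} if $\iota_\xi\omega$ is closed, and \emph{complete} if its holomorphic flow exists for all complex times. If $\xi$ has both properties and $\xi(f)=0$, then so does $f\xi$.

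\begin{defn}
Let $\LL$ be the Lie algebra generated by the complete divergence-free fields. We say that $(X,\omega)$ has the \emph{algebraic volume density property} if $\LL$ contains every divergence-free field.
\end{defn}

This property implies the holomorphic volume density property \cite{KK10}.

The \emph{flux} of a divergence-free field $\xi$ is the class
\[
\flux(\xi)=[\iota_\xi\omega]\in H^{n-1}(X,\C),
\]
and $\xi$ is \emph{exact} if its flux vanishes. Define $\delta:\Lambda^2\V\to\V$ by $\iota_{\delta\beta}\,\omega=d\iota_\beta\omega$, where $\iota_{\xi\wedge\eta}=\iota_\xi\iota_\eta$. By the algebraic de Rham theorem every class is a flux, and the exact fields form the image of $\delta$. Cartan's formulas give
\begin{align}
\delta(f\,\xi\wedge\eta)&=f\,\delta(\xi\wedge\eta)+\xi(f)\eta-\eta(f)\xi
&&\text{for all $f,\xi,\eta$},\label{e:leibniz}\\
\delta(\xi\wedge\eta)&=[\xi,\eta]
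&&\text{for divergence-free $\xi,\eta$};\label{e:bracket}
\end{align}
compare \cite[Section~3]{KK16}. In particular, brackets of divergence-free fields are exact.

\section{The cluster variety introduction}\label{s:cluster}

\subsection{Cluster varieties}
A \emph{seed} consists of variables $x_1,\dots,x_n$, called its \emph{cluster}, and an integer $n\times r$ matrix $\Bt=(b_{ik})$ whose top $r\times r$ block $B$ is skew-symmetrisable. The first $r$ variables are \emph{mutable} and the others are \emph{frozen}. We write $b_k\in\Z^n$ for the $k$-th column, and put $\yh_k=x^{b_k}$. Mutation at $k\le r$ replaces $x_k$ by $x_k'$, where
\[
x_kx_k'=x^{[b_k]_+}+x^{[-b_k]_+},
\]
and changes $\Bt$ by the usual rule \cite{BFZ}. Here $[\ \cdot\ ]_+$ denotes the positive part, taken entry by entry.

The \emph{cluster algebra} $A$ is generated over $\C$ by the variables of all seeds obtained by mutation, together with the inverses of the frozen variables. It lies in the \emph{upper cluster algebra} $\mathcal U$, the intersection of the Laurent polynomial rings of all these seeds. We call $X=\Spec A$ a \emph{cluster variety} if $A$ is finitely generated and $A=\mathcal U$. Each seed gives an open torus $T=\{x_1\cdots x_n\ne0\}$ in $X$, and we write $T_k$ for the torus of its mutation at $k$.

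The seed has \emph{full rank} if $b_1,\dots,b_r$ are linearly independent, and \emph{really full rank} if they form part of a basis of $\Z^n$. Both conditions are preserved by mutation. For mutable $i,k$ draw an arrow $i\to k$ if $b_{ik}>0$. The seed is \emph{acyclic} if there is no oriented cycle. We call $A$, and its seeds, \emph{locally acyclic} if $\Spec A$ is covered by open sets $\{\prod_{i\in S}x_i\ne0\}$, where each $S$ is a set of mutable indices in some seed whose freezing leaves an acyclic seed. We will use the following known results.

\begin{thm}\label{t:known}\leavevmode
\begin{enumerate}
\item[(a)] \cite[Corollary~1.9]{BFZ} In full rank, $\mathcal U=\C[T]\cap\C[T_1]\cap\dots\cap\C[T_r]$.
\item[(b)] \cite{Mul13,Mul14} If $A$ is locally acyclic then $\Spec A$ is a cluster variety. It is smooth if the seed has full rank.
\item[(c)] \cite{Mul13,Mul14} If freezing some variables gives a locally acyclic seed, then its cluster algebra is the localisation of $A$ at those variables.
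\item[(d)] \cite[Theorem~4.5]{GSV} In full rank there is a skew-symmetric matrix $\Lambda=(\lambda_{ij})$ with $\Bt^{t}\Lambda=(D\ \ 0)$, where $D$ is diagonal and invertible. The Poisson bracket $\{x_i,x_j\}=\lambda_{ij}x_ix_j$ has the same form, with other constants, in every cluster.
\end{enumerate}
\end{thm}

\subsection{The volume form}
Let $X$ be a smooth cluster variety of full rank.

\begin{lem}\label{l:codim}
The complement of $T\cup T_1\cup\dots\cup T_r$ in $X$ has codimension at least two.
\end{lem}

\begin{proof}
Suppose it contains a prime divisor. Since $X$ is smooth and affine, some rational function has a pole along this divisor and nowhere else. By Theorem~\ref{t:known}(a) the function lies in $\mathcal U=A$, a contradiction.
\end{proof}

The form $\omega=d\log x_1\wedge\dots\wedge d\log x_n$ changes only by a sign under mutation. By Lemma~\ref{l:codim} it extends to a nowhere vanishing form on $X$. It has at most simple poles on the boundary of any normal crossing compactification, because this is so for the torus. Hence $X$ has logarithmic Kodaira dimension zero, and admits no nontrivial algebraic action of the additive group.

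For $\nu\in\C^n$ we consider the divergence-free field $\theta_\nu$ on $T$, and a subspace $\tor$ of dimension $n-r$, given by
\[
\theta_\nu=\sum_i\nu_i\,x_i\frac{\partial}{\partial x_i},\qquad
\tor=\{\nu\in\C^n\mid\langle\nu,b_k\rangle=0\text{ for all }k\le r\}.
\]

\subsection{Examples}\label{s:examples}
The fourfold \eqref{e:example} comes from the acyclic seed of really full rank with
\[
b_1=(0,-1,-1,1),\qquad b_2=(1,0,-1,0),\qquad b_3=(1,1,0,0).
\]
Here $\tor$ is spanned by $(1,-1,1,0)$, and \eqref{e:exampleflow} is the flow of $\yh_3\,\theta_{e_4}$.

Let $G$ be a simple algebraic group with opposite Borel subgroups $B_\pm$. Every open Richardson variety $\RR_{v,w}=(B_-vB_+\cap B_+wB_+)/B_+$, and more generally every braid variety, is a locally acyclic cluster variety of really full rank \cite{CGGLSS,GLSBS,GLSB}. If $w^P$ is the longest of the minimal coset representatives for a parabolic subgroup $P$, then $\RR_{e,w^P}$ maps isomorphically onto the complement of an anticanonical divisor in $G/P$ \cite{KLS}. We call this divisor \emph{standard}.

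\begin{defn}
The \emph{leaf recurrent} matrices form the smallest mutation-invariant class which contains the empty matrix and has the following property. Suppose that $B$ has a vertex $s$ with at most one neighbour. If deleting $s$ gives a matrix in the class, and so does deleting $s$ with its neighbour, then $B$ is in the class.
\end{defn}

This slightly extends a definition of Galashin and Lam \cite{GLlinks}. Seeds with $B$ leaf recurrent are locally acyclic; see Lemma~\ref{l:sink}. Every open positroid variety is the cluster variety of a seed of really full rank with $B$ leaf recurrent \cite{GLpositroid,MS,GLlinks}.

\section{Main results}\label{s:main}

\subsection{Exact vector fields}

\begin{thm}\label{t:main1}
Let $X$ be a smooth cluster variety of full rank and dimension $n\ge3$. Then $\LL$ contains every exact vector field. Hence $X$ has the algebraic volume density property if and only if the fluxes of the complete divergence-free fields span $H^{n-1}(X,\C)$.
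\end{thm}

The theorem applies in dimension at least three to all locally acyclic cluster varieties of full rank, and so to open Richardson varieties and braid varieties of every type. It has the following consequences.

\begin{cor}\label{c:AL}
Let $X$ be as in Theorem~\ref{t:main1}, and let $\Gamma$ be the group of holomorphic automorphisms generated by the flows of the complete divergence-free fields.
\begin{enumerate}
\item[(a)] The group $\Gamma$ acts $m$-transitively on $X$ for every $m$.
\item[(b)] Let $\Omega\subset X$ be a Stein domain with $H^{n-1}(\Omega,\C)=0$. Let $\Phi_t:\Omega\to X$, $t\in[0,1]$, be a $C^1$ isotopy of injective volume-preserving holomorphic maps with Runge images, such that $\Phi_0$ is the inclusion. Then $\Phi_1$ is a locally uniform limit of elements of $\Gamma$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Let $p_1,\dots,p_m$ be distinct points. Take $f\in A$ vanishing to first order at $p_1$ and to second order at the other points. By \eqref{e:leibniz}, the fields $\delta(f\,\xi\wedge\eta)$ vanish at $p_2,\dots,p_m$ and take arbitrary values at $p_1$. So $\LL$ spans every tangent space of the connected manifold of $m$-tuples of distinct points. The Chow--Rashevskii theorem now gives transitivity.

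(b) The velocity field of the isotopy at time $t$ is a holomorphic divergence-free field on the Stein domain $\Phi_t(\Omega)$. By the assumption on cohomology it equals $\delta\beta$ for a holomorphic bivector field $\beta$. Since the domain is Runge, $\beta$ is a locally uniform limit of algebraic bivector fields on $X$. Thus the velocity field is a limit of elements of $\LL$. This is the only use made of a density property in the proof of the Anders\'en--Lempert theorem; see \cite[Sections~4.8--4.10]{For} or \cite{KKsurvey}.
\end{proof}

\subsection{The algebraic volume density property}

\begin{thm}\label{t:main2}
The following varieties have the algebraic volume density property whenever their dimension is at least three:
\begin{enumerate}
\item[(a)] cluster varieties with an acyclic seed of really full rank;
\item[(b)] cluster varieties of really full rank with $B$ leaf recurrent, and in particular all open positroid varieties;
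\item[(c)] the varieties $\RR_{e,w}$ for any simple group $G$, and in particular the complement of the standard anticanonical divisor in any $G/P$.
\end{enumerate}
\end{thm}

In cases (b) and (c) the fields $\theta_\nu$ with $\nu\in\tor$ account for all of $H^{n-1}(X,\C)$. In case (a) they need not; see Example~\ref{ex:sphere}. The cohomological condition disappears altogether after multiplying by a line.

\begin{prop}\label{p:cylinder}
For every $X$ as in Theorem~\ref{t:main1}, the variety $(X\times\C,\ \omega\wedge dt)$ has the algebraic volume density property.
\end{prop}

This will be proved in Section~\ref{s:proof1}.

\section{The vector fields $h\theta_\nu$}\label{s:fields}

In this section $X$ is a smooth cluster variety of full rank, of any dimension, and we work in an arbitrary seed.

\begin{lem}\label{l:regular}
Let $h\in A$ and $\nu\in\C^n$. Suppose that $h\in x_kA$ for every mutable $k$ with $\langle\nu,b_k\rangle\ne0$. Then $h\theta_\nu$ is regular on $X$.
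\end{lem}

\begin{proof}
As in \cite[Section~16]{MR}, it is enough to check this on each $T_k$, by Lemma~\ref{l:codim}. The coordinates on $T_k$ are $x_k'$ and the $x_i$ with $i\ne k$. We have $\theta_\nu(x_i)=\nu_ix_i$. Writing $x_k'=x^c(1+\yh_k)$ with $c=[-b_k]_+-e_k$, we find
\[
\theta_\nu(x_k')=\langle\nu,c\rangle\,x_k'+\langle\nu,b_k\rangle\,\frac{x^{[b_k]_+}}{x_k}.
\]
This becomes regular after multiplication by $h$.
\end{proof}

\begin{lem}\label{l:complete}
If $h\in A$ satisfies $\theta_\nu(h)=0$ and $h\theta_\nu$ is regular on $X$, then $h\theta_\nu$ is complete and divergence-free.
\end{lem}

\begin{proof}
The divergence is $\theta_\nu(h)=0$. On $T$ the field has the flow $\phi_t(x)=(x_ie^{t\nu_ih(x)})_i$. For $F=\sum_m c_mx^m$ in $A$, the function
\[
F\circ\phi_t=\sum_m c_m\,x^m e^{t\langle\nu,m\rangle h}
\]
is meromorphic on $\C\times X$. Its polar set is a union of divisors $\C\times E$, with $E$ a component of $X\setminus T$. Since the field is regular, it has a local flow, and so the function is holomorphic near $\{0\}\times X$. Hence the polar set is empty. Applying this to generators of $A$, we see that $\phi$ extends to a holomorphic map $\C\times X\to X$. By continuity this map is the flow of $h\theta_\nu$.
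\end{proof}

In particular, $\theta_\nu$ is complete and divergence-free on $X$ for $\nu\in\tor$. Restricting to $T$, we see that
\begin{equation}\label{e:injective}
\tor\to H^{n-1}(X,\C),\quad\nu\mapsto\flux(\theta_\nu),\quad\text{is injective.}
\end{equation}

The cluster tori need not cover $X$. We reach the remaining points by means of the Poisson structure; compare the study of symplectic leaves in \cite{MNTY}.

\begin{lem}\label{l:span}
The complete divergence-free fields span the tangent space at every point of $X$.
\end{lem}

\begin{proof}
Let $\pi$ be the Poisson bivector of Theorem~\ref{t:known}(d). It is regular on every cluster torus, and so on $X$ by Lemma~\ref{l:codim}. Let $x$ be a variable in some seed, mutable or frozen. Its Hamiltonian field is regular, and in that seed it has the form $x\theta_\nu$ with $\theta_\nu(x)=0$. By Lemma~\ref{l:complete} it is complete and divergence-free. The differentials of all these variables span the cotangent space at any $p\in X$. Hence their Hamiltonian fields span the image $H_p\subset T_pX$ of $\pi_p$. Note that $\pi_p\in\Lambda^2H_p$.

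The map $\Bt^t$ has kernel $\tor$ and sends the image of $\Lambda$ onto $\C^r$. So if $\Lambda$ has rank $2e$, we can choose $\nu_1,\dots,\nu_{n-2e}\in\tor$ spanning a complement to its image. The regular $n$-vector field
\[
\pi^{\wedge e}\wedge\theta_{\nu_1}\wedge\dots\wedge\theta_{\nu_{n-2e}}
\]
pairs with $\omega$ to a nonzero constant on $T$, hence on $X$. It therefore does not vanish at $p$, and $H_p$ together with the $\theta_{\nu_i}(p)$ spans $T_pX$.
\end{proof}

\section{A module of bivector fields}\label{s:module}

We return to an arbitrary pair $(X,\omega)$ as in Section~\ref{s:AL}, and write $K$ for the function field. For $f\in A$, let $\mathcal C(f)$ be the set of complete divergence-free fields which annihilate $f$.

\begin{lem}\label{l:key}
Let $\xi,\zeta\in\mathcal C(f)$, and let $u\in A$ satisfy $\xi(u)=0$. Then for all $k\ge1$ and $\eta_1,\dots,\eta_k\in\LL$ we have
\[
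\delta\bigl(u\,\eta_1(f)\cdots\eta_k(f)\;\xi\wedge\zeta\bigr)\in\LL .
\]
\end{lem}

\begin{proof}
For a $\C$-linear map $P$ between $A$-modules, put $P'=P\circ f-f\circ P$. This operation obeys the Leibniz rule for compositions, and its $k$-th iterate is
\[
P^{(k)}=\sum_{a=0}^k(-1)^a\binom ka\,f^a\circ P\circ f^{k-a}.
\]
The map $(\ad\eta)'$ is multiplication by $\eta(f)$. By \eqref{e:leibniz}, the map $\delta'$ is contraction with $df$, and $\delta'(\zeta\wedge\eta_k)=-\eta_k(f)\zeta$. Both maps are $A$-linear, so $(\ad\eta)''=0$ and $\delta''=0$. For $P=\ad\eta_1\circ\dots\circ\ad\eta_{k-1}\circ\delta$ it follows that
\[
P^{(k)}=k!\;\eta_1(f)\cdots\eta_{k-1}(f)\,\delta' .
\]
We evaluate the two expressions for $P^{(k)}$ on $\zeta\wedge\eta_k$, and obtain
\begin{equation}\label{e:sum}
\sum_{a=0}^k(-1)^a\binom ka f^a\lambda_a=-k!\;\eta_1(f)\cdots\eta_k(f)\,\zeta,
\end{equation}
where, by \eqref{e:bracket},
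\[
\lambda_a=P(f^{k-a}\zeta\wedge\eta_k)=\ad\eta_1\cdots\ad\eta_{k-1}\,[f^{k-a}\zeta,\eta_k].
\]
Each $\lambda_a$ lies in $\LL$, because $f^{k-a}\zeta$ is complete and divergence-free. Now wedge \eqref{e:sum} on the left with $u\xi$ and apply $\delta$. The fields $uf^a\xi$ are complete and divergence-free too, so \eqref{e:bracket} gives
\[
\sum_{a=0}^k(-1)^a\binom ka\,[uf^a\xi,\lambda_a]
=-k!\;\delta\bigl(u\,\eta_1(f)\cdots\eta_k(f)\,\xi\wedge\zeta\bigr).
\]
The left-hand side lies in $\LL$.
\end{proof}

\begin{defn}
A nonconstant $f\in A$ is \emph{admissible} if $\mathcal C(f)$ spans the hyperplane $\ker df\subset\V\otimes_AK$ over $K$.
\end{defn}

\begin{thm}\label{t:criterion}
Suppose that $n\ge3$, that the algebra $A$ is generated by admissible functions, and that the complete divergence-free fields span every tangent space. Then $\LL$ contains every exact field.
\end{thm}

\begin{proof}
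Consider the $A$-module
\[
\M=\{\beta\in\Lambda^2\V\mid\delta(h\beta)\in\LL\text{ for all }h\in A\}.
\]
We have to show that $\M=\Lambda^2\V$. Fix admissible generators $g_1,\dots,g_l$ of $A$.

\medskip
\noindent\emph{Claim:} If $f$ is one of these generators, then $\M\otimes K$ contains $\Lambda^2(\ker df)$.
\medskip

Number the generators so that $dg_i\wedge df\ne0$ exactly for $i\le k$. Then $k\ge1$. For $i\le k$ the hyperplanes $\ker dg_i$ and $\ker df$ differ, so there is $\eta_i\in\mathcal C(g_i)$ with $\eta_i(f)\ne0$. Put $c=\eta_1(f)\cdots\eta_k(f)$, which is nonzero.

Let $\xi,\zeta\in\mathcal C(f)$, and let $a_1,\dots,a_l\ge0$. For $i>k$ we have $\xi(g_i)=0$, since $dg_i$ is a $K$-multiple of $df$. We may therefore apply Lemma~\ref{l:key} to $u=\prod_{i>k}g_i^{a_i}$ and the fields $g_i^{a_i}\eta_i\in\LL$, $i\le k$. This gives
\[
\delta\bigl(g_1^{a_1}\cdots g_l^{a_l}\,c\;\xi\wedge\zeta\bigr)\in\LL .
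\]
Hence $c\,\xi\wedge\zeta\in\M$. The Claim follows, because $f$ is admissible.

Choose $n$ algebraically independent generators $f_1,\dots,f_n$, and let $\partial_1,\dots,\partial_n$ be the basis of $\V\otimes K$ dual to their differentials. As $n\ge3$, each $\partial_a\wedge\partial_b$ lies in $\Lambda^2(\ker df_j)$ for some $j$. By the Claim, the finitely generated module $\Lambda^2\V/\M$ is torsion. Its annihilator $J\subset A$ is therefore nonzero.

Let $\eta\in\LL$. The Lie derivative $L_\eta$ commutes with $\delta$, so
\[
\delta(h\,L_\eta\beta)=[\eta,\delta(h\beta)]-\delta(\eta(h)\beta).
\]
This shows that $L_\eta\M\subset\M$. The identity $\eta(a)\beta=L_\eta(a\beta)-aL_\eta\beta$ then gives $\eta(J)\subset J$. Given $p\in X$, take a nonzero $a\in J$ with the least order of vanishing at $p$. If this order were positive, some $\eta\in\LL$ would lower it, since $\LL$ spans $T_pX$. So $J$ has no zeros, and $J=A$.
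\end{proof}

\section{Completion of the proof of Theorem~\ref{t:main1}}\label{s:proof1}

\begin{proof}[Proof of Theorem~\ref{t:main1}]
Let $x_k$ be a variable in any seed, mutable or frozen. Suppose that $m\in\Z_{>0}^n$ and $\nu\in\C^n$ satisfy $\nu_k=0$ and $\langle\nu,m\rangle=0$. Then $x^m\theta_\nu\in\mathcal C(x_k)$, by Lemmas~\ref{l:regular} and~\ref{l:complete}. For distinct $i,j\ne k$, each of the vectors $e_i-e_j$ and $2e_i-e_j$ is orthogonal to some such $m$. As $n\ge3$, these vectors span the hyperplane $\nu_k=0$. Hence $x_k$ is admissible, and so is $x_k^{-1}$ if $k$ is frozen.

These functions generate $A$. By Lemma~\ref{l:span}, Theorem~\ref{t:criterion} applies and gives the first assertion. The second follows because brackets have zero flux.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cylinder}]
We use the same fields together with $\partial/\partial t$. They span every tangent space of $X\times\C$, the generators above remain admissible, and $t$ is admissible by Lemma~\ref{l:span}. So Theorem~\ref{t:criterion} applies. The group $H^n(X\times\C,\C)=H^n(X,\C)$ consists of the classes $[h\omega]$ with $h\in A$. Up to sign these are the fluxes of the complete fields $h\,\partial/\partial t$.
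\end{proof}

\section{The divisor associated to a sink}\label{s:sink}

To study fluxes we cut $X$ along the zero set of a cluster variable, as in the cohomology computations and point counts of \cite{LS1,LS2,GLlinks}. From now on seeds have really full rank and cohomology has complex coefficients. Choose vectors $\nu^1,\dots,\nu^r\in\Z^n$ with
\begin{equation}\label{e:dual}
\langle\nu^k,b_l\rangle=\delta_{kl},
\end{equation}
and write $\theta_k=\theta_{\nu^k}$. Thus $\theta_k(\yh_l)=\delta_{kl}\,\yh_l$.

Let $s$ be a \emph{sink}, so that $b_{is}\ge0$ for all mutable $i$. Let $N$ be the set of its mutable neighbours, and let $I$ be the set of mutable indices outside $N\cup\{s\}$. Then $\yh_s$ lies in $A$, it is divisible by $\prod_{k\in N}x_k$, and
\begin{equation}\label{e:sink}
x_sx_s'=(\text{a unit})\cdot(1+\yh_s).
\end{equation}
We put $U=\{x_s\ne0\}$ and $E=\{x_s=0\}$ in $X=\Spec A$.

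\begin{lem}\label{l:sink}
Suppose that every seed whose mutable part is obtained from $B$ by deleting $s$, or by deleting $N\cup\{s\}$, is locally acyclic. Then the following hold.
\begin{enumerate}
\item[(a)] The algebra $A$ is locally acyclic, and $U$ is the cluster variety obtained by freezing $s$. This part needs no assumption on the rank.
\item[(b)] We have $E\cong\C\times X'$, where $X'$ is a cluster variety of really full rank and dimension $n-2$, with mutable part $(b_{ik})_{i,k\in I}$.
\item[(c)] The initial torus of $X'$ is the hypersurface $\yh_s=-1$ in the torus with coordinates $x_i$, $i\ne s$. For $k\in I$, the function $\yh_k$ restricts to the corresponding function for $X'$, and so does $x_k$ up to a unit.
\end{enumerate}
\end{lem}

\begin{proof}
After freezing $N$, the vertex $s$ is isolated. The resulting cluster algebra is therefore
\begin{equation}\label{e:V}
\C[Y][x_s,x_s']\big/\bigl(x_sx_s'-(\text{a unit})\cdot(1+\yh_s)\bigr),
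\end{equation}
where $Y$ is the cluster variety with variables $x_i$, $i\ne s$, and columns $b_k$, $k\in I$. It is locally acyclic because $Y$ is. By Theorem~\ref{t:known}(c), freezing $s$ and freezing $N$ both give localisations of $A$. By \eqref{e:sink} we have $\yh_s=-1$ on $E$, so the two corresponding open sets cover $X$. This proves (a).

By \eqref{e:V} we have $E=\C\times X'$, where $X'=\{\yh_s=-1\}\subset Y$. The vector $\nu^s$ defines a $\C^*$-action on $Y$. For this action all cluster variables are homogeneous, the $\yh_k$ with $k\in I$ are invariant, and the unit $\yh_s$ has weight one. Hence
\begin{equation}\label{e:product}
Y\cong\C^*\times X',
\end{equation}
and the action identifies $X'$ with $\{\yh_s=1\}$. Now $\yh_s$ is a primitive Laurent monomial in the frozen variables of $Y$. After a monomial change of these variables, which only multiplies cluster variables by units, we may take it to be one of them. Setting it equal to $1$ maps the domain $\C[Y]/(\yh_s-1)$ onto a cluster algebra of the same dimension, and so isomorphically. The columns of the new seed are the images of the $b_k$, $k\in I$, in $\Z^{n-1}/\Z b_s$. They form part of a basis. This proves (b) and (c).
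\end{proof}

We keep the assumptions of the lemma, and let $\omega'$ be the volume form of $X'$. If $\langle\mu,b_s\rangle=0$, then $\theta_\mu$ induces an invariant field $\theta'_\mu$ on the torus of $X'$, which depends only on $\mu$ modulo $e_s$. The analogues of $\tor$ for $U$ and $X'$ are
\begin{equation}\label{e:tori}
\tor_U=\tor\oplus\C\nu^s,\qquad
\tor_{X'}=\Bigl(\tor\oplus\bigoplus_{k\in N}\C\nu^k\Bigr)\Big/\C e_s .
\end{equation}
Since $E$ is a smooth divisor and $H^*(E)=H^*(X')$, we have the Gysin sequence
\begin{equation}\label{e:gysin}
H^{n-3}(X')\xrightarrow{\ \gamma\ }H^{n-1}(X)\longrightarrow H^{n-1}(U)\xrightarrow{\ \res\ }H^{n-2}(X').
\end{equation}
Recall that if a form $\beta$ is regular on $U$ and has a logarithmic pole along $E$ with closed residue $\alpha$, then $\gamma[\alpha]=\pm[d\beta]$.

\begin{lem}\label{l:gysin}\leavevmode
\begin{enumerate}
\item[(a)] The class $\flux(\theta_s)\in H^{n-1}(U)$ has nonzero residue.
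\item[(b)] If $\mu\in\tor$, then $\gamma(\flux(\theta_\mu'))=0$.
\item[(c)] Let $k\ne s$ be mutable, and let $g\in\C[Y]$ be a Laurent polynomial in the $\yh_l$ with $l\in I\setminus\{k\}$. Suppose that $\yh_s^Mg\in x_kA$ for some $M\ge1$. Then $\flux(\yh_s^Mg\,\theta_k)$ is a nonzero multiple of $\gamma(\flux(g\,\theta'_{\nu^k}))$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose monomial coordinates $x_s,\yh_s,z_1,\dots,z_{n-2}$ on $T$, where the $z_i$ do not involve $x_s$. Then
\[
\omega=\pm\,d\log x_s\wedge d\log\yh_s\wedge\omega',\qquad
\omega'=\pm\,d\log z_1\wedge\dots\wedge d\log z_{n-2}.
\]
By \eqref{e:V}, the functions $x_s$, $(1+\yh_s)/x_s$ and $z_i$ are coordinates near a general point of $E$. Both $d\log\yh_s$ and $d\log x_s\wedge d\log\yh_s$ are regular there. So for $\langle\mu,b_s\rangle=0$ the following forms have logarithmic poles at such a point, with residues
\begin{equation}\label{e:residues}
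\res(\iota_{\theta_s}\omega)=\pm\,\omega',\qquad
\res(\iota_{\theta_s}\iota_{\theta_\mu}\omega)=\pm\,\iota_{\theta'_\mu}\omega'.
\end{equation}
A form which is regular on $U$ and logarithmic at a general point of $E$ is logarithmic along all of $E$, by Hartogs' theorem.

Part (a) follows, since $\omega'$ is not exact even on a cluster torus. For (b), the form $\iota_{\theta_s}\iota_{\theta_\mu}\omega$ is regular on $U$ and closed.

For (c), put $\xi=\yh_s^Mg\,\theta_k$. This field is regular and divergence-free on $X$, by Lemmas~\ref{l:regular} and~\ref{l:complete}. We have $[\theta_s,\xi]=M\xi$. By \eqref{e:bracket}, the form $\beta=\iota_{\theta_s}\iota_\xi\omega$ on $U$ satisfies $d\beta=M\iota_\xi\omega$. By \eqref{e:residues} its residue is $\pm g\,\iota_{\theta'_{\nu^k}}\omega'$, and we are done.
\end{proof}

\section{Completion of the proof of Theorem~\ref{t:main2}}\label{s:proof2}

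By Theorem~\ref{t:main1} it remains to show, in each case, that the fluxes of complete fields span $H^{n-1}(X)$. This is done in Propositions~\ref{p:acyclic}, \ref{p:leaf} and~\ref{p:cells}, which hold in every dimension.

\subsection{Acyclic seeds}
For mutable $k$ put
\[
A_k(X)=x_kA\ \cap\ \C\bigl[\yh_l^{\pm1}: l\le r,\ l\ne k\bigr].
\]
If $h\in A_k(X)$, then $h\theta_k$ is complete and divergence-free, by Lemmas~\ref{l:regular} and~\ref{l:complete}.

\begin{prop}\label{p:acyclic}
Suppose the seed is acyclic. For any choice of vectors \eqref{e:dual}, the group $H^{n-1}(X)$ is spanned by the fluxes of the fields $\theta_\nu$ with $\nu\in\tor$, and $h\theta_k$ with $k\le r$ and $h\in A_k(X)$.
\end{prop}

\begin{proof}
Let $F\subset H^{n-1}(X)$ be the span of these fluxes. We use induction on $r$. If $r=0$ then $X$ is a torus and the statement is clear. Otherwise choose a sink $s$. Lemma~\ref{l:sink} applies, and the seeds of $U$ and $X'$ are acyclic. For these two varieties we use the same vectors $\nu^k$, respectively their images.

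We first show that $F$ contains the image of $\gamma$. By induction and \eqref{e:tori}, the group $H^{n-3}(X')$ is spanned by the fluxes of three kinds of field.
\begin{itemize}
\item The fields $\theta'_\mu$ with $\mu\in\tor$. Their fluxes map to zero, by Lemma~\ref{l:gysin}(b).
\item The fields $\theta'_{\nu^k}$ with $k\in N$. Here $\yh_s\in A_k(X)$, and we apply Lemma~\ref{l:gysin}(c) with $g=1$.
\item The fields $g\,\theta'_{\nu^k}$ with $k\in I$ and $g\in A_k(X')$. Regard $g$ as the same Laurent polynomial in the $\yh_l$ on $Y$. It is invariant under the $\C^*$-action in \eqref{e:product}, so $g\in x_k\C[Y]$. Now $\C[Y]$ lies in the localisation of $A$ at $\prod_{j\in N}x_j$, and this product divides $\yh_s$. Hence $\yh_s^Mg\in A_k(X)$ for large $M$, and Lemma~\ref{l:gysin}(c) applies again.
\end{itemize}

Next let $k\ne s$ and $h\in A_k(U)$. By \eqref{e:sink} we have $(1+\yh_s)^Mh\in A_k(X)$ for large $M$. The fields $\theta_s$ and $\yh_s^{\,j}h\theta_k$, $j\ge0$, are regular and divergence-free on $U$, and
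\[
[\theta_s,\ \yh_s^{\,j}h\theta_k]=j\,\yh_s^{\,j}h\theta_k .
\]
So $\yh_s^{\,j}h\theta_k$ is exact on $U$ for $j\ge1$. It follows that $\flux(h\theta_k)\in H^{n-1}(U)$ is the restriction of $\flux((1+\yh_s)^Mh\theta_k)\in F$.

Now let $c\in H^{n-1}(X)$. By induction for $U$, together with \eqref{e:tori} and the previous paragraph, we may subtract an element of $F$ so that $c|_U=a\flux(\theta_s)$ with $a\in\C$. The residue of $c|_U$ is zero, so $a=0$ by Lemma~\ref{l:gysin}(a). By \eqref{e:gysin}, the class $c$ lies in the image of $\gamma$, and hence in $F$.
\end{proof}

\begin{example}\label{ex:sphere}
The fields $h\theta_k$ are really needed. In the fourfold \eqref{e:example}, the flux of $\yh_3\theta_{e_4}$ is the class of $\pm\,dx_1\wedge dx_2\wedge dx_3/x_3$. This form is pulled back from the invariant volume form on $SL_2(\C)=\{x_3x_3'-x_1x_2=1\}$. Map the sphere $|x_2|^4+|x_3|^2=1$ into $X$ by
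\begin{gather*}
x_2'=-\bar x_2^{\,2},\qquad x_1=x_2x_2'-x_3,\qquad x_3'=\bar x_3-x_2,\\
x_1'=\bar x_1-x_2,\qquad x_4=|x_1|^2+|x_2|^4 .
\end{gather*}
Its image generates $H_3(SL_2(\C))$, because $(x_2,x_3):SL_2(\C)\to\C^2\setminus\{0\}$ is a homotopy equivalence. So the flux is nonzero. It vanishes on $T$, and therefore does not come from $\tor$.
\end{example}

\subsection{Leaf recurrent seeds}

\begin{prop}\label{p:leaf}
If $B$ is leaf recurrent, then $H^{n-1}(X)$ consists of the fluxes of the $\theta_\nu$ with $\nu\in\tor$.
\end{prop}

\begin{proof}
By \eqref{e:injective} the statement is equivalent to $\dim H^{n-1}(X)=n-r$, so it does not depend on the seed. We use induction on $r$, the case $r=0$ being clear. Choose a seed with a vertex $s$ as in the definition of leaf recurrence. Replacing $\Bt$ by $-\Bt$ does not change $A$, so we may assume that $s$ is a sink. Leaf recurrent seeds are locally acyclic, by induction using Lemma~\ref{l:sink}(a). Thus Section~\ref{s:sink} applies, and the proposition holds for $U$ and $X'$.

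If $N=\{k\}$, then $\langle e_s,b_l\rangle=b_{sl}$ is nonzero only for $l=k$, so $e_s\in b_{sk}\nu^k+\tor$. By \eqref{e:tori}, the space $\tor$ maps onto $\tor_{X'}$. This is also true if $N$ is empty. Hence $\gamma=0$ by Lemma~\ref{l:gysin}(b). By \eqref{e:gysin} and Lemma~\ref{l:gysin}(a) we get $\dim H^{n-1}(X)=\dim H^{n-1}(U)-1=n-r$.
\end{proof}

\subsection{The varieties $\RR_{e,w}$}

\begin{prop}\label{p:cells}
For $X=\RR_{e,w}$, the group $H^{n-1}(X)$ consists of the fluxes of the $\theta_\nu$ with $\nu\in\tor$.
\end{prop}

\begin{proof}
Here $n=\ell(w)$. Let $c(w)$ be the number of simple reflections below $w$ in the Bruhat order, and let $\Delta_w$ be the Verma module of highest weight $w\cdot0$. We use two results about the category $\mathcal O$:
\[
\Ext^i_{\mathcal O}(\Delta_w,\Delta_e)\cong H_c^{n+i}(\RR_{e,w}),\qquad
\dim\Ext^1_{\mathcal O}(\Delta_w,\Delta_e)=c(w).
\]
For the first see \cite[Proposition~4.2.1]{RSW} and \cite[Section~1.5]{LS1}. The second is a theorem of Mazorchuk \cite[Section~4.5]{Maz}. By Poincar\'e duality they give $\dim H^{n-1}(X)=c(w)$.

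On the other hand, $X$ is the complement in the affine space $B_+wB_+/B_+$ of $c(w)$ distinct irreducible hypersurfaces, namely the closures of the $\RR_{s,w}$ for simple reflections $s\le w$. Their equations are units of $A$ which are multiplicatively independent modulo constants. A unit is a scalar times a Laurent monomial on $T$ and on each $T_k$, so it involves only frozen variables. Hence $c(w)\le n-r=\dim\tor$, and the injection \eqref{e:injective} is onto.
\end{proof}

This completes the proof of Theorem~\ref{t:main2}.

\begin{thebibliography}{99}

\bibitem{And} E.~Anders\'en, \emph{Volume-preserving automorphisms of $\C^n$}, Complex Variables Theory Appl. \textbf{14} (1990).

\bibitem{AL} E.~Anders\'en and L.~Lempert, \emph{On the group of holomorphic automorphisms of $\C^n$}, Invent. Math. \textbf{110} (1992).

\bibitem{Andrist} R.~B.~Andrist, \emph{Holomorphic automorphisms of Markov-type surfaces}, arXiv:2502.15101.

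\bibitem{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. \textbf{126} (2005).

\bibitem{BF} Y.~Billig and V.~Futorny, \emph{Classification of irreducible representations of Lie algebra of vector fields on a torus}, J. Reine Angew. Math. \textbf{720} (2016).

\bibitem{CGGLSS} R.~Casals, E.~Gorsky, M.~Gorsky, I.~Le, L.~Shen and J.~Simental, \emph{Cluster structures on braid varieties}, J. Amer. Math. Soc. \textbf{38} (2025).

\bibitem{For} F.~Forstneri\v c, \emph{Stein manifolds and holomorphic mappings}, 2nd ed., Springer, 2017.

\bibitem{FK} F.~Forstneri\v c and F.~Kutzschebauch, \emph{The first thirty years of Anders\'en--Lempert theory}, Anal. Math. \textbf{48} (2022).

\bibitem{GLpositroid} P.~Galashin and T.~Lam, \emph{Positroid varieties and cluster algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023).

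\bibitem{GLlinks} P.~Galashin and T.~Lam, \emph{Plabic links, quivers, and skein relations}, Algebr. Comb. \textbf{7} (2024).

\bibitem{GLSB} P.~Galashin, T.~Lam and M.~Sherman-Bennett, \emph{Braid variety cluster structures, II: general type}, arXiv:2301.07268.

\bibitem{GLSBS} P.~Galashin, T.~Lam, M.~Sherman-Bennett and D.~Speyer, \emph{Braid variety cluster structures, I: 3D plabic graphs}, arXiv:2210.04778.

\bibitem{GSV} M.~Gekhtman, M.~Shapiro and A.~Vainshtein, \emph{Cluster algebras and Poisson geometry}, Amer. Math. Soc., 2010.

\bibitem{KK10} S.~Kaliman and F.~Kutzschebauch, \emph{Algebraic volume density property of affine algebraic manifolds}, Invent. Math. \textbf{181} (2010).

\bibitem{KKsurvey} S.~Kaliman and F.~Kutzschebauch, \emph{On the present state of the Anders\'en--Lempert theory}, in: Affine algebraic geometry, CRM Proc. Lecture Notes \textbf{54}, 2011.

\bibitem{KK16} S.~Kaliman and F.~Kutzschebauch, \emph{On algebraic volume density property}, Transform. Groups \textbf{21} (2016).

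\bibitem{KLS} A.~Knutson, T.~Lam and D.~Speyer, \emph{Projections of Richardson varieties}, J. Reine Angew. Math. \textbf{687} (2014).

\bibitem{LS1} T.~Lam and D.~Speyer, \emph{Cohomology of cluster varieties, I: Locally acyclic case}, Algebra Number Theory \textbf{16} (2022).

\bibitem{LS2} T.~Lam and D.~Speyer, \emph{Cohomology of cluster varieties, II: Acyclic case}, J. Lond. Math. Soc. \textbf{108} (2023).

\bibitem{Leu} M.~Leuenberger, \emph{(Volume) density property of a family of complex manifolds including the Koras--Russell cubic threefold}, Proc. Amer. Math. Soc. \textbf{144} (2016).

\bibitem{MR} R.~J.~Marsh and K.~Rietsch, \emph{The $B$-model connection and mirror symmetry for Grassmannians}, Adv. Math. \textbf{366} (2020).

\bibitem{Maz} V.~Mazorchuk, \emph{Some homological properties of the category $\mathcal O$}, Pacific J. Math. \textbf{232} (2007); numbering as in arXiv:math/0607589.

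\bibitem{Mul13} G.~Muller, \emph{Locally acyclic cluster algebras}, Adv. Math. \textbf{233} (2013).

\bibitem{Mul14} G.~Muller, \emph{$\mathcal A=\mathcal U$ for locally acyclic cluster algebras}, SIGMA \textbf{10} (2014).

\bibitem{MNTY} G.~Muller, B.~Nguyen, K.~Trampel and M.~Yakimov, \emph{Poisson geometry and Azumaya loci of cluster algebras}, Adv. Math. \textbf{453} (2024).

\bibitem{MS} G.~Muller and D.~Speyer, \emph{Cluster algebras of Grassmannians are locally acyclic}, Proc. Amer. Math. Soc. \textbf{144} (2016).

\bibitem{RP} A.~Ramos-Peon, \emph{Non-algebraic examples of manifolds with the volume density property}, arXiv:1602.07862.

\bibitem{RSW} S.~Riche, W.~Soergel and G.~Williamson, \emph{Modular Koszul duality}, Compos. Math. \textbf{150} (2014).

\bibitem{Var} D.~Varolin, \emph{The density property for complex manifolds and geometric structures}, J. Geom. Anal. \textbf{11} (2001).

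\end{thebibliography}
\end{document}
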